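\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\qed}{\hfill$\Box$\par\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title{Exact Laws for Algorithmic Probability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The laws of Shannon entropy hold exactly, while those of Kolmogorov complexity $K$ carry additive error terms
that depend on the reference computer. We ask whether a better definition can remove these terms, and we
determine the price of doing so.

They can be removed. For every $r$, universal algorithmic probability extends from strings to finite sets of
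strings in such a way that its negative logarithm obeys all linear information inequalities in $r$ variables
with no error term. The extension is semicomputable. On $k$ strings of total length $N$, it differs from $K$
by $O(N\log k/\log N)$.

This order is optimal. Every monotone submodular function on sets of strings, computable or not, deviates
from $K$ by that much, already on pairs. Moreover, if such a function increases by at most a constant under
each computable operation, then it is $O(\sqrt{K(x)})$ on single strings, and the exponent $1/2$ is attained.
In particular, no such function defines a probability distribution. The lower bounds also show that no family
of random variables or quantum systems has the Kolmogorov complexities as its entropies with precision
$o(N/\log N)$.
\end{abstract}

\section{Introduction and Main Results}
\label{SecIntro}

Algorithmic information theory assigns to a binary string $x$ a probability and a complexity,
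\[
   P_U(x):=\sum_{p:\,U(p)=x}2^{-|p|},\qquad K(x):=\min\{|p|\mid U(p)=x\},
\]
where $U$ is a universal prefix computer~\cite{LV}. The choice of $U$ leaves two kinds of traces in the theory.
The \emph{values} of $K$ are fixed only up to an additive constant. The \emph{laws} of $K$, such as the chain
rule and the rule that additional data never increase conditional complexity, hold only up to additive error terms.

M\"uller~\cite{Mueller} tried to remove the dependence on $U$ by means of a Markov chain of computers that
emulate each other. He proved that this chain has no stationary distribution. He also argued informally that
all other attempts to get rid of the constants must fail, because the strings can always be renamed by a
computable permutation. Hutter~\cite{HutterOpen} later listed the task of pinning down the constants as
probably the most important of his open problems on universal induction. As a first step, he proposed to find
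out which desirable properties can hold simultaneously. See~\cite{LeikeHutter,BKS} for further discussion.

For the values, M\"uller's argument is easily turned into a theorem (Proposition~\ref{PropValues}). It says
nothing about the laws, however. Shannon entropy is invariant under renaming, and its laws are exact. Can we
have an exact theory of the information in individual strings?

To make the question precise, let $h(S)$ be the amount of information in a finite set $S$ of strings, and put
$h(A|B):=h(A\cup B)-h(B)$. The chain rule then holds by definition, and the basic laws are
\begin{equation}
   0\leq h(A|B\cup C)\leq h(A|B).
   \label{EqLaws}
\end{equation}
In terms of $P(S):=2^{-h(S)}$, we ask that Bayes' rule hold exactly, and that additional data never make it
less likely that a given output can be produced.

A simple example shows that $K$ itself violates (\ref{EqLaws}). Let $y=b_1\ldots b_m$ be a random string. Let
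$B$ consist of the pairs $\langle i,b_i\rangle$, and let $C$ consist of the pairs $\langle i,1-b_i\rangle$.
Adding $y$ to $B$ costs $O(1)$ bits. Adding $y$ to $B\cup C$ costs about $m$ bits, because $B\cup C$ no longer
tells us which pairs came from $B$. This looks like a defect of bookkeeping, and one might expect to repair it
by changing $K$ by a constant or a logarithm per string. We show that a repair exists, but that it necessarily
costs almost a linear amount.

The paper is organized as follows.
\begin{itemize}
\item Section~\ref{SecPrelim} defines \emph{exact information measures}, which are the solutions of
(\ref{EqLaws}). It also defines \emph{$r$-exact} measures, which obey every linear inequality for the entropies
of $r$ random variables, including the non-Shannon ones.

\item In Section~\ref{SecConstruction}, we construct for every $r$ an upper semicomputable $r$-exact measure $H$
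with $H(\{x\})=-\log P_U(x)$ for all $x$, and with
\begin{equation}
   |H(S)-K(S)|=O\!\left(\frac{N\log k}{\log N}\right)
   \label{EqRate}
\end{equation}
for all sets $S$ of at most $k$ strings of total length at most $N$, where $k\geq2$ (Theorem~\ref{TheUpper}).
Thus the error terms can be removed from the laws without changing the probability of any single string, and
without changing joint complexities to first order. We first correct $K$ on a range of complexities
$[T^a,T]$, where $a<1$. Then we average over $T$, with a weight that gives all these ranges the same mass.

\item In Section~\ref{SecPrice}, we prove that (\ref{EqRate}) is optimal in both $N$ and $k$ for
\emph{every} exact measure (Theorem~\ref{TheLower}). The constant in this lower bound does not depend on $U$.
No computability or symmetry is assumed, so the bound applies to any method of defining the measure. The main
tool is a stationary random sequence of words which forces every exact measure to undervalue fresh random bits
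(Lemma~\ref{LemKey}).

\item The same tool gives a \emph{square-root law} (Theorem~\ref{TheSqrt}). Suppose that an exact measure $h$
obeys conservation of information, that is, each computable operation creates at most a constant amount of it.
Then $h(\{x\})=O(\sqrt{K(x)})$. So exact laws, conservation and the Kraft inequality cannot hold together.

\item Section~\ref{SecConclusions} interprets these results. The appendix shows that the exponent $1/2$ is
attained, and treats strings of a fixed maximal length $n$. There the optimal error lies between
$\Omega(\sqrt n)$ and $O(\sqrt{n\log n})$.
\end{itemize}

The closest earlier result is the theorem of Hammer, Romashchenko, Shen and Vereshchagin~\cite{HRSV}: entropy
and complexity obey the same linear inequalities, up to logarithmic terms. Their proof attaches random variables
to one tuple of strings at a time. Our lower bound shows that this cannot be done consistently for all tuples
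with anything near logarithmic precision. It is known that the triangle inequality for information distance can
be made exact by adding a constant~\cite{BGLVZ,HutterDist}. Steudel, Janzing and Sch\"olkopf~\cite{SJS} based
causal inference on the axioms (\ref{EqLaws}), with $K$ as an approximate example for a fixed number of strings.

Adding a concave function of $\#S$ to enforce inequalities is not new. Chierichetti, Dasgupta and
Kumar~\cite{CDK} correct approximately submodular functions on $m$ points at a cost $O(m^2)$.
Csirmaz~\cite{Csirmaz} and Mart\'in, Padr\'o and Yang~\cite{MPY} use concave functions of the cardinality to
limit what information inequalities can prove about secret sharing. Our correction at a single scale follows
this idea. To our knowledge, the passage to all scales and the lower bounds are new.

\section{Preliminaries and Exact Information Measures}
\label{SecPrelim}

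We write $|x|$ for the length of a string, $x\otimes y$ for concatenation, $\#S$ for cardinality, and
$[r]:=\{1,\ldots,r\}$. The base of $\log$ is $2$. All sets of strings are finite unless stated otherwise. For
$S\neq\emptyset$, let $K(S)$ be the complexity of the sorted list of its elements, and put $K(\emptyset):=0$.

We use the standard properties of $K$ from~\cite{LV}. In particular, $K(x)\geq1$ and
$K(x)-O(1)\leq-\log P_U(x)\leq K(x)$. A subset of $S$ can be specified with $O(\#S)$ bits, so
\begin{equation}
   K(A)-O(\#S)\leq K(S)\leq K(A)+\sum_{y\in S\setminus A}K(y)+O(\#S)\qquad\mbox{for }A\subset S.
   \label{EqSubset}
\end{equation}

First we give a formal version of the renaming argument of~\cite{Mueller}. It shows that the values cannot be
made machine-independent, even if we tolerate one absolute constant and finitely many exceptions.

\begin{proposition}[Renaming]
\label{PropValues}
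Suppose that a real function $F_V$ on the strings is assigned to each universal prefix computer $V$, such that
$F_{\sigma\circ V}(\sigma(x))=F_V(x)$ for all computable permutations $\sigma$. Suppose there is a constant $c$
such that, for all $V$ and $W$, we have $|F_V(x)-F_W(x)|\leq c$ for all but finitely many $x$. Then
$F_V(x)\leq o(|x|)$, and hence $\sum_x2^{-F_V(x)}=\infty$.
\end{proposition}
\pf Fix $j\geq2$. For each $v\in\{0,1\}^j$, there is a computable permutation $\sigma$ with
$\sigma(0\otimes x)=v\otimes x$ for all $x$. For all long $x$, it follows that
\[
   F_V(v\otimes x)\leq F_{\sigma\circ V}(v\otimes x)+c=F_V(0\otimes x)+c.
\]
So the maximum $m_n$ of $F_V$ on $\{0,1\}^n$ satisfies $m_{n+j-1}\leq m_n+c$ for large $n$. Thus
$\limsup m_n/n\leq c/(j-1)$ for every $j$.\qed

From now on we fix $U$ and study the laws.

\begin{definition}[Exact Measure]
A real function $h$ on the finite sets of strings is an \emph{exact information measure}, or simply
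\emph{exact}, if $h(\emptyset)=0$ and (\ref{EqLaws}) holds for all $A,B,C$.
\end{definition}

Equivalently, $h$ is a polymatroid: it is normalized, monotone and submodular. We omit braces, and write for
example $h(x|y,z)$. The following consequences of (\ref{EqLaws}) will be used throughout:
\begin{equation}
   h(A|C)\leq h(A|B)+h(B|C),\qquad h(A\cup A'|B\cup B')\leq h(A|B)+h(A'|B').
   \label{EqTriangle}
\end{equation}

Let $\Ent$ denote Shannon entropy. Let $\Gamma_r$ be the closure of the set of vectors
$(\Ent(X_I))_{\emptyset\neq I\subset[r]}$, where $X_1,\ldots,X_r$ are random variables with finite ranges and
$X_I:=(X_i)_{i\in I}$. We put $v(\emptyset):=0$ for $v\in\Gamma_r$. We need three published facts.
\begin{itemize}
\item[(E1)] $\Gamma_r$ is a closed convex cone~\cite[Theorem~1]{ZY}. Hence it consists exactly of the vectors
that obey all linear entropy inequalities in $r$ variables.
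\item[(E2)] If $v\in\Gamma_r$ and $T\geq0$, then the truncation $I\mapsto\min\{v(I),T\}$ is in
$\Gamma_r$~\cite[Section~2]{MC}.
\item[(E3)] If $v\in\Gamma_r$ and $w_1,\ldots,w_r\geq0$, then the convolution
$I\mapsto\min_{J\subset I}\big(v(J)+\sum_{i\in I\setminus J}w_i\big)$ is in $\Gamma_r$~\cite[Theorem~2]{Matus}.
\end{itemize}
Membership in these cones is also preserved when variables are grouped into (possibly overlapping) tuples, and
when independent variables are adjoined.

\begin{definition}[$r$-Exact Measure]
The \emph{profile} of $h$ on sets $A_1,\ldots,A_r$ is the vector $(h(A_I))_{\emptyset\neq I\subset[r]}$, where
$A_I:=\bigcup_{i\in I}A_i$. We call $h$ \emph{$r$-exact} if $h(\emptyset)=0$ and all these profiles lie in
$\Gamma_r$.
\end{definition}

There is no bound on the sizes of the sets $A_i$. For $r\geq3$, every $r$-exact measure is exact. The next lemma
is the typization argument of~\cite{HRSV}; we include its short proof.

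\begin{lemma}[Typization]
\label{LemTyp}
Let $p$ be fixed. If the strings $x_1,\ldots,x_p$ have complexity at most $T\geq2$, then there is
$v\in\Gamma_p$ with $|v(I)-K(x_I)|=O(\log T)$ for all nonempty $I\subset[p]$.
\end{lemma}
\pf Consider the tuples $y$ with $K(y_J|y_I)\leq K(x_J|x_I)$ for all $I,J\subset[p]$, $J\neq\emptyset$. They
form a finite set which contains $x$ and can be enumerated from $O(\log T)$ bits. So if $X$ is uniform on this
set, then $\Ent(X)\geq K(x)-O(\log T)$. Counting descriptions gives $\Ent(X_I)\leq K(x_I)+1$ and
\[
   \Ent(X|X_I)\leq K(x|x_I)+1\leq K(x)-K(x_I)+O(\log T),
\]
by symmetry of information. Subtracting, we get $\Ent(X_I)\geq K(x_I)-O(\log T)$.\qed

\section{Exact Algorithmic Probability}
\label{SecConstruction}

Our first main result says that the error terms can be removed from the laws.

\begin{theorem}[Exact Extension of Algorithmic Probability]
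\label{TheUpper}
For every universal prefix computer $U$ and every $r\geq3$, there are a function $H$ on the finite sets of
strings and a constant $C$ such that:
\begin{itemize}
\item[(i)] $H$ is $r$-exact and upper semicomputable.
\item[(ii)] $H(\{x\})=-\log P_U(x)$ for every string $x$.
\item[(iii)] For every $S$, with $N:=2+\sum_{y\in S}K(y)$,
\[
   |H(S)-K(S)|\leq C\,\frac{N\log(\#S+1)}{\log N}.
\]
\end{itemize}
\end{theorem}

The sum of the complexities is at most linear in the total length, so (iii) implies (\ref{EqRate}). On sets of
bounded size, it gives $H(S)=K(S)+O(K(S)/\log K(S))$. In this section, all implied constants may depend on $U$
and $r$.

We start with a single scale. For real numbers $s\geq4$ and $T>0$, define
\begin{equation}
   \varphi(j):=2T\left(1-(1-1/s)^j\right),\qquad g_{s,T}(S):=\min\{T,\;K(S)+\varphi(\#S)\}.
   \label{EqG}
\end{equation}
We have $\varphi(j)\leq2Tj/s$ for integers $j\geq0$, and $\varphi(j)\geq T$ for $j\geq s$. In particular,
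\begin{equation}
   0\leq g_{s,T}(S)-\min\{T,K(S)\}\leq 2\,\#S\cdot T/s.
   \label{EqOneScale}
\end{equation}

\begin{lemma}[One Scale]
\label{LemScale}
Let $r\geq3$ and $\theta:=1/(2^r+1)$. For all sufficiently large $T$, the function $g_T:=g_{T^\theta,T}$ is
$r$-exact.
\end{lemma}
\pf Put $s:=T^\theta$. Any $r$ sets are unions of at most $2^r-1$ disjoint atoms. So it suffices to consider the
profile on disjoint nonempty sets $B_1,\ldots,B_m$ with $m\leq2^r-1$.

Call an index $i$ \emph{saturated} if $g_T(B_I)=T$ for all $I\ni i$. Let $1,\ldots,p$ be the unsaturated
indices. For $i\leq p$, there is some $I\ni i$ with $K(B_I)<T$ and $\#B_I<s$. Hence $\#B_i<s$, and
$K(B_i)=O(T)$ by (\ref{EqSubset}). For $I\subset[p]$, the complexity of the tuple $(B_i)_{i\in I}$ differs by
$O(s)$ from that of the union $B_I$. Since $\log T=O(s)$, Lemma~\ref{LemTyp} gives $v\in\Gamma_p$ with
\[
   K(B_I)=v(I)+O(s)\qquad(\emptyset\neq I\subset[p]).
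\]

For nonempty $J\subset[p]$, let $e_J(I):=1$ if $I\cap J\neq\emptyset$, and $e_J(I):=0$ otherwise. This is the
entropy vector of one bit shared by the variables in $J$, so $e_J\in\Gamma_p$. By M\"obius inversion, the $e_J$
form a basis of $\mathbb{R}^{2^p-1}$. We can therefore write
\[
   K(B_I)=v(I)+\sum_J c_J\,e_J(I),\qquad |c_J|=O(s).
\]

Now mark each element of $B_{[p]}$ independently with probability $1/s$. Let $q_J$ be the probability that $J$
is the set of those $i\leq p$ for which $B_i$ contains a mark. Then
\[
   \varphi(\#B_I)=2T\sum_Jq_J\,e_J(I).
\]
Each $B_i$ contains a mark with probability at least $1/s$. It contains none with probability at least
$(1-1/s)^s\geq1/4\geq1/s$. Thus $2Tq_J\geq2Ts^{-(2^r-1)}=2s^2$, which exceeds $|c_J|$ for large $T$. By (E1),
the vector
\[
   v'(I):=K(B_I)+\varphi(\#B_I)=v(I)+\sum_J(c_J+2Tq_J)\,e_J(I)
\]
lies in $\Gamma_p$.

Finally, adjoin an independent variable of entropy $T$ for each saturated index. This gives the vector
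$I\mapsto v'(I\cap[p])+T\cdot\#(I\setminus[p])$ in $\Gamma_m$, also if $p=0$. Its truncation at $T$ is the profile
of $g_T$, and it lies in $\Gamma_m$ by (E2).\qed

By (\ref{EqOneScale}), the function $g_T$ is accurate for complexities between $T^{1-\theta}$ and $T$. Above
this range, it is too small. Below it, the correction $\varphi$ dominates, so we let $g_T$ ignore the simple
strings. Put $a:=1-\theta$ and
\[
   S_T:=\{y\in S\mid K(y)\geq T^a\}.
\]
A string of complexity $n$ is then counted in full by the scales $T\in[n,n^{1/a}]$. The weight $dT/(T\ln T)$
gives this interval the mass $\Lambda:=\ln(1/a)$, which does not depend on $n$. This suggests the definition
\begin{equation}
   G(S):=\frac1\Lambda\int_{T_0}^\infty g_T(S_T)\,\frac{dT}{T\ln T}.
   \label{EqGlue}
\end{equation}
Here $T_0$ is an integer with $T_0^\theta\geq4$ such that Lemma~\ref{LemScale} applies to all $T\geq T_0$.

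\begin{lemma}[All Scales]
\label{LemGlue}
The function $G$ is $r$-exact, upper semicomputable, and satisfies the estimate (iii) of
Theorem~\ref{TheUpper}. Moreover, $G(\{y\})\geq K(y)$ for all but finitely many $y$.
\end{lemma}
\pf The map $S\mapsto S_T$ commutes with unions, so $S\mapsto g_T(S_T)$ is $r$-exact. For fixed $S$, the
integrand in (\ref{EqGlue}) is bounded, piecewise continuous, and zero for large $T$. Hence $G$ is $r$-exact by
(E1).

\emph{The estimate.} Let $S\neq\emptyset$, and put $k:=\#S$, $n:=K(S)$ and $M:=\max_{y\in S}K(y)$. Assume first
that $N$ is large and $k\leq N^{\theta/2}$. Then $N/(2k)\leq M\leq N$, and (\ref{EqSubset}) gives
\begin{equation}
   T_0\leq M/2\leq n\leq2N\leq M^{1/a}.
   \label{EqRanges}
\end{equation}
The integrand vanishes for $T>M^{1/a}$. On the remaining interval, we compare $g_T(S_T)$ with $\min\{T,n\}$.
The integral of the latter is
\begin{equation}
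   \int_{T_0}^{M^{1/a}}\min\{T,n\}\,\frac{dT}{T\ln T}
   =\int_{T_0}^n\frac{dT}{\ln T}+n\Lambda+n\ln\frac{\ln M}{\ln n}.
   \label{EqMain}
\end{equation}
Both $\ln M$ and $\ln n$ equal $\ln N+O(\log(k+1))$. So (\ref{EqMain}) is $n\Lambda+O(N\log(k+1)/\log N)$.

By (\ref{EqOneScale}) and (\ref{EqSubset}), the difference of the two integrands satisfies
\[
   \big|g_T(S_T)-\min\{T,n\}\big|\leq2T^a\,\#S_T+\sum_{y\in S\setminus S_T}K(y)+O(k)
   =O\big(\min\{kT^a,N\}\big).
\]
For the last step, note that each $y\in S$ contributes $O(\min\{T^a,K(y)\})$. The substitution $L=T^a$ turns
$dT/(T\ln T)$ into $dL/(L\ln L)$. The integral of the difference is therefore at most a constant times
\[
   \int_2^N\min\{kL,N\}\,\frac{dL}{L\ln L}
   =k\int_2^{N/k}\frac{dL}{\ln L}+N\ln\frac{\ln N}{\ln(N/k)}
   =O\!\left(\frac{N\log(k+1)}{\log N}\right).
\]
This proves (iii) under our assumption. Bounded values of $N$ concern only finitely many sets. In particular,
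$G(\{y\})=O(K(y))$ for all $y$. If $k>N^{\theta/2}$, then (iii) only asks for an error $O(N)$. This holds because
$G$ is subadditive and $K(S)=O(N)$.

\emph{Single strings.} If $S=\{y\}$, then $M=K(y)$ and $n=M+O(1)$. For $T\leq M^{1/a}$, we have $S_T=S$, so
$g_T(S_T)\geq\min\{T,n\}$. Now (\ref{EqMain}) gives
\[
   G(\{y\})\geq n+\frac{n-T_0}{\Lambda\ln n}-O(1).
\]
This is at least $K(y)$ if $K(y)$ is large.

\emph{Semicomputability.} Let $K_t$ be computable integer upper bounds that decrease to $K$. Define $g_T^t$ and
$S_T^t\supset S_T$ with $K_t$ in place of $K$. Let $G_t(S)$ be the integral (\ref{EqGlue}) with $g_T(S_T)$
replaced by
\[
   \min\{g_T^t(A)\mid S_T^t\subset A\subset S\}.
\]
This integrand has a computable bound on its support, and it is computable and continuous between finitely
many computable breakpoints. So $G_t(S)$ is a computable real, uniformly in $t$ and $S$. Since $g_T$ is monotone
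and $g_T^t\geq g_T$, we have $G_t(S)\geq G(S)$. Equality holds once $K_t$ is correct on all elements and subsets of
$S$. Hence $G=\inf_tG_t$ is upper semicomputable.\qed

It remains to restore the probabilities of the single strings.

\medskip
\noindent{\bf Proof of Theorem~\ref{TheUpper}.} Take $G$ from Lemma~\ref{LemGlue}, with $r':=2^{r+2^r}$ in place
of $r$. Put $w(y):=-\log P_U(y)$. Choose an integer $c\geq0$ such that $G'(S):=G(S)+c\,\#S$ satisfies
$G'(\{y\})\geq K(y)\geq w(y)$ for all $y$. Define
\[
   H(S):=\min_{A\subset S}\Big(G'(A)+\sum_{y\in S\setminus A}w(y)\Big).
\]
Then (ii) holds, and $H$ is upper semicomputable because $G'$ and $w$ are.

For (iii), put $R:=N\log(\#S+1)/\log N$. Since $\#S\leq N$, we have $\#S=O(R)$. The choice $A=S$ gives
$H(S)\leq K(S)+O(R)$. Conversely, Lemma~\ref{LemGlue} gives $G'(A)\geq K(A)-O(R)$ for all $A\subset S$, because
$t/\log t$ increases for $t\geq3$. Together with $w(y)\geq K(y)-O(1)$ and (\ref{EqSubset}), this yields
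$H(S)\geq K(S)-O(R)$.

To prove $r$-exactness, let $A_1,\ldots,A_r$ be given. For each nonempty $I\subset[r]$, choose a set
$D_I\subset A_I$ that attains the minimum defining $H(A_I)$. The sets $A_i$ and $D_I$ are unions of disjoint atoms
$B_1,\ldots,B_m$ with $m\leq r'$. As $G'$ is $r'$-exact, its profile on these atoms lies in $\Gamma_m$. Apply
(E3) with the weights $w_j:=\sum_{y\in B_j}w(y)$, and call the result $v\in\Gamma_m$. If $B_J=A_I$, then
$v(J)=H(A_I)$: the minimum in (E3) runs over those subsets of $A_I$ which are unions of atoms, and $D_I$ is
one of them. So the profile of $H$ on $A_1,\ldots,A_r$ arises from $v$ by grouping variables, and it lies in
$\Gamma_r$.\qed

\section{Stationarity and the Price of Exactness}
\label{SecPrice}

We now show that Theorem~\ref{TheUpper} cannot be improved. Let $h$ be any exact measure, and write
\[
   f(n):=2^{-n}\sum_{|x|=n}h(x)
\]
for the average information in an $n$-bit string. We will see that $f$ grows slowly if $h$ regards a few simple
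operations as cheap.

The idea is to make the example of Section~\ref{SecIntro} stationary. There, a set $B$ determined the random
string $y$, whereas a larger set $B\cup C$ was independent of $y$. On its own this is harmless, because $h$ may
charge a lot for the step from $B$ to $y$. In a stationary sequence, however, the cost of one such step is at
most the average cost of many earlier steps, and these can all be carried out together.

Fix a power of two $s$. For each $d\in\{s+1,\ldots,2s\}$, let $b_d:\mathbb{Z}\to\{0,1\}$ be a uniformly random
sequence with $b_d(t+d)=b_d(t)$, independently for different $d$. This takes at most $2s^2$ random bits. We read
them from fixed positions of a uniform string $\omega\in\{0,1\}^{2s^2}$. Define the $s$-bit words
\[
   z_t:=\big(b_{s+1}(t),\ldots,b_{2s}(t)\big),\qquad t\in\mathbb{Z}.
\]
The sequence $(z_t)$ is stationary, and $z_0$ is uniform. We associate two maps with it.
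\begin{itemize}
\item For $1\leq t\leq s$, the bit $b_d(t)=b_d(t+d)$ occurs in one of the words $z_{s+1},\ldots,z_{3s}$. So there
is a map $\alpha:\{0,1\}^{2s^2}\to\{0,1\}^{s^2}$, which only copies bits, such that
\[
   \alpha(z_{s+1}\otimes\cdots\otimes z_{3s})=z_1\otimes\cdots\otimes z_s.
\]
\item For $1\leq t\leq3s$, at most one period $d$ divides $t$: the only candidates are $d=t$ if $t\leq2s$, and
$d=t/2$ if $t>2s$. If there is such a $d$, let $z_t^0$ and $z_t^1$ be $z_t$ with the bit $b_d(t)=b_d(0)$ replaced
by $0$ and $1$, respectively. Otherwise, let $z_t^0=z_t^1=z_t$. Let $\beta(\omega)$ be the concatenation of
$z_1^0,z_1^1,\ldots,z_{3s}^0,z_{3s}^1$, padded with zeros to length $8s^2$.
\end{itemize}
Both maps are computable, uniformly in $s$. If $s$ divides $|x|$, we write $\mathrm{Bl}(x)$ for the set of the
consecutive $s$-bit blocks of $x$.

\begin{lemma}[Stationarity Bound]
\label{LemKey}
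Let $h$ be exact, and let $\kappa$ be an upper bound for all of the following numbers:
\begin{itemize}
\item $h(x|\mathrm{Bl}(x))$ and $h(\mathrm{Bl}(x)|x)$, for $|x|\in\{s^2,2s^2,8s^2\}$;
\item $h(\alpha(x)|x)$ and $h(\beta(x)|x)$, for $|x|=2s^2$.
\end{itemize}
Then $f(8s^2)\leq f(2s^2)+27\kappa$.
\end{lemma}
\pf Put $\gamma(j):=\E\,h(z_0|z_1,\ldots,z_j)$. By (\ref{EqLaws}), $\gamma$ is non-increasing. The chain rule and
stationarity give
\[
   \E\,h(z_1,\ldots,z_s|z_{s+1},\ldots,z_{3s})
   =\sum_{i=1}^s\E\,h(z_i|z_{i+1},\ldots,z_{3s})
   =\sum_{i=1}^s\gamma(3s-i)\geq s\,\gamma(3s).
\]
We can pass from $z_{s+1},\ldots,z_{3s}$ to $z_1,\ldots,z_s$ in three steps: concatenate, apply $\alpha$, and cut
into blocks. By (\ref{EqTriangle}), the left-hand side is at most $3\kappa$. Thus $\gamma(3s)\leq3\kappa/s$.

Let $Z:=\mathrm{Bl}(\beta(\omega))$. This set contains $z_1,\ldots,z_{3s}$, so (\ref{EqLaws}) implies
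\[
   \E\,h(z_0|Z)\leq\gamma(3s)\leq3\kappa/s.
\]
On the other hand, $\beta(\omega)$ does not depend on any of the bits $b_d(0)$. Hence $z_0$ is uniform and
\emph{independent} of $Z$.

Now let $x\in\{0,1\}^{8s^2}$ be uniform and independent of $\omega$. For each of its $8s$ blocks $y$, the pair
$(y,Z)$ has the same distribution as $(z_0,Z)$. By subadditivity,
\[
   \E\,h(\mathrm{Bl}(x)|Z)\leq8s\cdot3\kappa/s=24\kappa.
\]
Finally, (\ref{EqTriangle}) gives
\[
   h(x)\leq h(\omega)+h(\beta(\omega)|\omega)+h(Z|\beta(\omega))+h(\mathrm{Bl}(x)|Z)+h(x|\mathrm{Bl}(x)).
\]
Taking expectations proves the claim.\qed

To measure the distance of $h$ from Kolmogorov complexity, we define
\[
   \Delta_k(N):=\max\Big\{|h(S)-K(S)|\;\Big|\;\#S\leq k,\ \sum_{y\in S}|y|\leq N\Big\}.
\]
The measure in Theorem~\ref{TheUpper} has $\Delta_k(N)=O(N\log k/\log N)$ for $k\geq2$. Our second main result
is the matching lower bound.

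\begin{theorem}[The Price of Exactness]
\label{TheLower}
There is a number $s_0$, depending only on $U$, with the following property. For every exact measure $h$, every
power of two $s\geq s_0$ and every $k$ with $2\leq k\leq s$, there is an $N\in[s,16s^2]$ such that
\[
   \Delta_k(N)>\frac1{2000}\cdot\frac{N\log k}{\log N}.
\]
\end{theorem}
\pf Suppose not, and put $\delta:=\log k/(2000\log s)\leq1/2000$. Then $\Delta_k(N)\leq\delta N$ for all
$N\in[s,16s^2]$. All implied constants below depend only on $U$.

Let $q$ be the largest power of two with $q\leq\max\{2,k-1\}$. Then $\sqrt k\leq q\leq s$. Consider a string $x$
whose length $\ell\leq8s^2$ is a power of two. Cut it into $p$ equal parts of length at least $s$, where
$2\leq p\leq q$, and let $X$ be the set of parts. We claim that
\begin{equation}
   h(x|X),\ h(X|x)\ \leq\ 7\delta\ell+O\!\left(\frac{\ell\log s}s\right).
   \label{EqCut}
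\end{equation}
The numbers $K(X)$, $K(\{x\})$ and $K(X\cup\{x\})$ differ by $O(p\log p)=O(\ell\log s/s)$, since the order of the
parts can be specified with that many bits. If $k\geq3$, then all three sets have at most $k$ elements. Their
total lengths are at most $\ell$, $\ell$ and $2\ell$, so (\ref{EqCut}) follows, even with $3$ in place of $7$.

If $k=2$, then $X$ consists of the two halves $x_1,x_2$ of $x$. Comparing $h$ with $K$ on $\{x,x_i\}$ and $\{x\}$
gives $h(x_i|x)\leq\frac52\delta\ell+O(1)$. Hence $h(X|x)\leq5\delta\ell+O(1)$, and
\[
   h(x|X)=h(X|x)+h(x)-h(X)\leq7\delta\ell+O(1).
\]
This proves (\ref{EqCut}).

A string of length $s^2$, $2s^2$ or $8s^2$ can be cut into its $s$-bit blocks in at most
\[
   \left\lceil\frac{\log(8s)}{\log q}\right\rceil\leq\frac{4\log(8s)}{\log k}
\]
rounds of such cuts. The same rounds in reverse order reassemble it. By (\ref{EqTriangle}) and (\ref{EqCut}), the
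total cost in either direction is at most
\[
   \frac{4\log(8s)}{\log k}\cdot8s^2\left(7\delta+O\!\left(\frac{\log s}s\right)\right)
   =\big(0.112+o(1)\big)s^2.
\]
Since $\alpha$ and $\beta$ are computable, applying either of them costs at most
$\Delta_k(10s^2)+\Delta_k(2s^2)+O(1)\leq0.006s^2+O(1)$. For large $s$, Lemma~\ref{LemKey} therefore applies with
$\kappa=0.12s^2$, and it gives
\[
   f(8s^2)-f(2s^2)\leq3.24s^2.
\]
But the average complexity of an $n$-bit string is $n+O(\log n)$. So
\[
   f(8s^2)-f(2s^2)\geq(6-10\delta)s^2-O(\log s),
\]
which is a contradiction for large $s$.\qed

In particular, the optimal error is of order $N/\log N$ on pairs, whereas it is zero for $-\log P_U$ on single
strings. The two theorems also show how many strings an exact theory can describe at once. The error can be
$o(N)$ on sets of $N^{o(1)}$ strings, but not on sets of $N^\varepsilon$ strings, for any fixed $\varepsilon>0$.

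\begin{corollary}[Complexity Is Not an Entropy]
\label{CorEntropy}
There is no family of finite-valued random variables, indexed by the strings, whose Shannon entropies agree with
$K$ up to $o(N/\log N)$ on all sets of at most two strings of total length at most $N$. The same is true for the
von Neumann entropies of a family of finite-dimensional quantum systems in a joint state.
\end{corollary}
\pf Shannon entropy is exact, so the first claim follows from Theorem~\ref{TheLower}.

Let $Q(S)$ be the von Neumann entropy of the systems indexed by $S$, and suppose that $Q$ approximates $K$ as
stated. By strong subadditivity~\cite{LiebRuskai}, $Q$ is submodular, and $Q(A|B)+Q(A|C)\geq0$ for disjoint
$A,B,C$. Define
\[
   \eta(y):=\max\{0,\,Q(0\otimes y\,|\,1\otimes y)\},\qquad
   h(S):=Q(\{0\otimes y\mid y\in S\})+\sum_{y\in S}\eta(y).
\]
Then $h$ is submodular. For $y\notin S$, take $A=\{0\otimes y\}$, $B=\{0\otimes x\mid x\in S\}$ and
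$C=\{1\otimes y\}$. This shows $h(y|S)\geq0$, so $h$ is exact. By assumption, $\eta(y)=o(N/\log N)$ for
$|y|\leq N$. Thus $\Delta_2(N)=o(N/\log N)$, contrary to Theorem~\ref{TheLower}.\qed

So far we have compared $h$ with $K$. We now drop this comparison and keep only one structural property of $K$,
the conservation of information under computation (cf.~\cite{Levin}). It tolerates an arbitrary constant for
each operation, and so it leaves room for the ambiguity of renaming.

\begin{definition}[Conservative Measure]
An exact measure $h$ is \emph{conservative} if, for every partial computable function $\Phi$ of two strings, there
is a constant $c_\Phi$ such that $h(\Phi(x,y)|x,y)\leq c_\Phi$ whenever $\Phi(x,y)$ is defined.
\end{definition}

\begin{theorem}[Square-Root Law]
\label{TheSqrt}
Every conservative exact measure satisfies $h(x)=O(\sqrt{K(x)})$. In particular, $\sum_x2^{-h(x)}=\infty$.
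\end{theorem}
\pf Functions of one string are covered by taking $x=y$. So concatenating two strings, taking either half of a
string, and applying $\alpha$ or $\beta$ each cost $O(1)$, independently of $s$. Cutting a string of length at most
$8s^2$ into its $s$-bit blocks takes fewer than $8s$ halvings, and reassembling it takes as many concatenations.
Hence Lemma~\ref{LemKey} applies with $\kappa=O(s)$. For $s=2^j$, it gives
\[
   f(2\cdot4^{j+1})\leq f(2\cdot4^j)+O(2^j).
\]
Summing over $j$, we obtain $f(n)=O(\sqrt n)$ for all $n$ of the form $2\cdot4^j$.

Let $p$ be a shortest program for $x$. Let $n$ be the least number of this form with $n\geq|p|$, and pad $p$ to a
string $p'$ of length $n$. For strings $y,y'$ of equal length, define $\Phi(y,y'):=U(v)$, where $v$ is the unique
prefix of the bitwise sum $y\oplus y'$ on which $U$ halts, if there is one. This function is partial computable.
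For every $y\in\{0,1\}^n$, we have $\Phi(y,y\oplus p')=x$, and thus
\[
   h(x)\leq h(y)+h(y\oplus p')+c_\Phi.
\]
Averaging over $y$ gives $h(x)\leq2f(n)+c_\Phi=O(\sqrt{K(x)})$. The sum diverges because there are $2^n$ strings
of length $n$, each with $h(x)=O(\sqrt n)$.\qed

\section{Conclusions and Interpretation}
\label{SecConclusions}

Can the additive constants be eliminated from algorithmic probability? The answer depends on where we want to
eliminate them.
\begin{itemize}
\item From the \emph{values}, they cannot be eliminated. The renaming argument of~\cite{Mueller} rules this out
for every construction that respects renaming (Proposition~\ref{PropValues}).
\item From the \emph{laws}, they can. The function $P=2^{-H}$ of Theorem~\ref{TheUpper} extends $P_U$. With
$P(A|B):=P(A\cup B)/P(B)$, it obeys Bayes' rule and $P(A|B)\leq P(A|B\cup C)\leq1$ exactly. Results derived from
the axioms (\ref{EqLaws}), such as those of~\cite{SJS}, apply to $H$ as they stand.
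\item The \emph{price} is an error of order $N\log k/\log N$ in the joint complexities, and no construction can
lower this order (Theorem~\ref{TheLower}).
\end{itemize}

The square-root law shows where this price is paid. In an exact theory in which $2^{-h}$ is summable, some
deterministic computation must create an unbounded amount of information. Lemma~\ref{LemKey} and the proof of
Theorem~\ref{TheSqrt} show that this already happens for cutting, joining or copying bits. In physical terms,
one cannot assign to individual microstates an entropy that obeys (\ref{EqLaws}) exactly, is extensive for typical
bit strings, and changes by only a constant whenever the data are reformatted. The error terms in the laws of $K$
are what allows it to have the last two properties. They are not caused by a poor choice of $U$.

We leave two questions open. First, our measure $H$ depends on $r$. We do not know whether a single family of
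random variables can reproduce all joint complexities of boundedly many strings up to $o(N)$.
Corollary~\ref{CorEntropy} only excludes $o(N/\log N)$. Second, the results of the appendix determine the exponent
$1/2$, but not the logarithmic factors.

\appendix[The Exponent $1/2$ Is Attained]

This appendix is not needed for the theorems above. If we ask only for the basic laws (\ref{EqLaws}), then the
correction (\ref{EqG}) works with $T$ almost as small as $s^2$.

\begin{lemma}
\label{LemQuad}
There is a constant $c\geq1$ such that $g_{s,T}$ is exact for all integers $s\geq4$ and all $T\geq cs^2\log s$.
\end{lemma}
\pf Write $g:=g_{s,T}$ and $Sy:=S\cup\{y\}$. It suffices to prove the local conditions
\[
   g(S)\leq g(Sy),\qquad g(Syz)+g(S)\leq g(Sy)+g(Sz)
\]
for distinct $y,z\notin S$. If $\#S\geq s$, all these values equal $T$. So let $j:=\#S<s$.

An element of a set of size at most $s+1$ can be specified with $O(\log s)$ bits. Hence adding an element to $S$,
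$Sy$ or $Sz$ decreases $K$ by at most $O(\log s)$. For the same reason, the standard inequality
$K(u,y,z)+K(u)\leq K(u,y)+K(u,z)+O(1)$ for prefix complexity gives
\[
   K(Syz)+K(S)\leq K(Sy)+K(Sz)+O(\log s).
\]
For $i\leq s$, we have $(1-1/s)^i\geq1/4$, and therefore
\[
   \varphi(i+1)-\varphi(i)\geq\frac T{2s},\qquad
   2\varphi(i+1)-\varphi(i)-\varphi(i+2)\geq\frac T{2s^2}\geq\frac c2\log s.
\]
If $c$ is large, then $F(A):=K(A)+\varphi(\#A)$ is thus monotone and submodular on the four sets $S,Sy,Sz,Syz$.
Both properties survive the application of the concave non-decreasing function $t\mapsto\min\{T,t\}$.\qed

\begin{theorem}[Sharpness of the Square-Root Law]
There is a conservative exact measure $h$ with $h(x)=\Omega\big(\sqrt{K(x)}/\log^2K(x)\big)$ as $K(x)\to\infty$.
\end{theorem}
\pf For $j\geq2$, put $s_j:=2^j$ and $T_j:=cj4^j$, and define
\[
   h_j:=\frac{s_j}{T_j}\,g_{s_j,T_j},\qquad h:=\sum_{j\geq2}j^{-3/2}h_j.
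\]
By (\ref{EqOneScale}), $h_j(S)\leq K(S)+2\,\#S$. So the series converges, and $h$ is exact by
Lemma~\ref{LemQuad}.

Adjoining $\Phi(x,y)$ to $\{x,y\}$ increases $K$ by at most a constant that depends on $\Phi$. At scale $j$, it
increases $\varphi$ by at most $2T_j/s_j$. Hence $h_j(\Phi(x,y)|x,y)$ is bounded uniformly in $j$, $x$ and $y$, and
$h$ is conservative.

Given $x$ of large complexity, choose the largest $j$ with $T_j\leq K(\{x\})$. Then $h_j(x)=2^j$. Moreover,
$j=O(\log K(x))$ and $K(x)=O(j4^j)$. It follows that
$h(x)\geq j^{-3/2}2^j=\Omega\big(\sqrt{K(x)}/\log^2K(x)\big)$.\qed

The same exponent appears if the measure may be chosen separately for each bound on the length.

\begin{proposition}[Strings of Bounded Length]
For an exact measure $h$, let $e(n)$ be the maximum of $|h(S)-K(S)|$ over all sets of at most two strings, each of
length at most $n$. Then $e(n)=\Omega(\sqrt n)$, uniformly in $h$. For each large $n$, there is an exact measure
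with $e(n)=O(\sqrt{n\log n})$.
\end{proposition}
\pf Let $s$ be the largest power of two with $8s^2\leq n$. As in the case $k=2$ of (\ref{EqCut}), each halving and
each concatenation of two halves costs at most $6e(n)+O(1)$. So does an application of $\alpha$ or $\beta$.
Lemma~\ref{LemKey} applies with $\kappa=8s(6e(n)+O(1))$, and it gives
\[
   6s^2-O(\log s)-2e(n)\leq216s\,(6e(n)+O(1)).
\]
Hence $e(n)=\Omega(s)=\Omega(\sqrt n)$.

For the upper bound, put $T:=3n$. For large $n$, this exceeds the complexity of all sets in question. With
$s:=\lfloor\sqrt{T/(c\log T)}\rfloor$, the measure $g_{s,T}$ is exact by Lemma~\ref{LemQuad}. By
(\ref{EqOneScale}), its error is at most $4T/s=O(\sqrt{n\log n})$.\qed

\end{document}
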